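\documentclass[10pt,a4paper,conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the Capacity of the Cloud Radio Downlink with Arbitrarily Many Base Stations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the Gaussian downlink in which a central processor
serves $K$ users through $N$ base stations, each fed by a link of finite
capacity. The best general approximation of its capacity region leaves a
gap of $\frac12\log(KN)+O(1)$ per user, which is unbounded in $N$ even for
a single user. We remove the dependence on $N$: for all channel gains and
link capacities, we determine the capacity region to within
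$7.6+2.5\log_2K$ bits per user. In particular, the capacity of the Gaussian
multiple access diamond channel is found to within $7.6$ bits for any number
of relays. The channel inputs are built from many common variables, each
shared by its own subset of the base stations, an idea taken from
combinatorial message sharing in multiple descriptions coding. The converse
treats two random subsets of the base stations as two descriptions of the
received signal. A new converse is needed, since the cut-set bound can
exceed the capacity by $(\frac12-o(1))\log N$.
\end{abstract}

\section{Introduction}

The downlink of a cloud radio access network (C-RAN) has been the subject
of a long line of work, both on coding schemes
\cite{Simeone,Park,LKK,WWZ,Patil} and on converses
\cite{KLC,SBK,SBKS,Yang}. A central processor holds one message for each of
$K$ users. It sends a rate-limited description of the messages to each of
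$N$ base stations, which then transmit simultaneously over a Gaussian
channel. The capacity region is unknown even for $K=1$ and $N=2$. The case
$K=1$ is called the multiple access diamond channel \cite{Traskov,KLC}.

Attention has therefore turned to approximations that hold for all channel
gains. Lim, Kim and Kim \cite{LKK} showed that distributed decode-forward
(DDF) comes within half a bit per node of the cut-set bound. For the C-RAN
downlink, Ganguly, Hong and Kim \cite{GHK} reduced the gap to
$\frac12\log(KN)+O(1)$ per user. Both results use independent channel
inputs, and $\frac12\log N$ is just the beamforming gain that such inputs
forgo. These approximations thus do not tell how much of that gain a given
fronthaul can buy. To our knowledge it has remained open, even for $K=1$,
whether the capacity can be found to within a gap that does not depend on
$N$. For the wireless diamond network, a different model, Niesen and
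Diggavi \cite{ND} obtained such a gap in the symmetric case.

A separate line of work uses the auxiliary variable that Ozarow
\cite{Ozarow} introduced for the multiple descriptions (MD) problem. Kang,
Liu and Chong \cite{KLC} and Saeedi Bidokhti and Kramer \cite{SBK} used it
to find the capacity of the two-relay diamond channel for certain ranges of
link capacities. It was extended to symmetric networks with more relays in
\cite{SBKS}, and to two users in \cite{Yang}. These are the converses
closest to ours.

Our starting point is the work of Viswanatha, Akyol and Rose \cite{VAR} on
Gaussian MD coding. They replace the single common codeword of \cite{VKG}
by a distinct one for each subset of the descriptions, a technique called
combinatorial message sharing (CMS), and they exhibit its benefit in a setup
where one description is a replica of another. We use both ingredients.
For achievability, we attach common variables to subsets of base stations,
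chosen so that every cut in a given chain leaves enough of them wholly on
one side. For the converse, we observe that beamforming turns random
subsets of the base stations into approximate replicas of one another,
and that replicas cost fronthaul rate. The two bounds meet to within
$7.6+2.5\log_2K$ bits per user, whatever the value of $N$
(Theorem~\ref{thm:main}).

Several standard tools enter the proofs: Maurey's sampling argument
\cite{Pisier}, the optimal designs of Kiefer and Wolfowitz \cite{KW}, the
dyadic decomposition of Rademacher and Menshov, and the uncrossing of
submodular functions \cite{Lovasz}. The submodularity of cut values has
been exploited before, e.g., in \cite{PE}. The next section defines the
problem and recalls the coding scheme.

\section{Formal Definition and Coding Scheme}

Logarithms are natural unless a base is shown. We write
$[m]=\{1,\ldots,m\}$, $X_S=(X_i:i\in S)$ and $C(S)=\sum_{i\in S}C_i$, and
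we use the last notation for other vectors as well.

The messages $M_k$, $k\in[K]$, are independent and uniform, with rates
$R_k$. The central processor maps them to descriptions $J_1,\ldots,J_N$,
where $J_i$ takes at most $e^{nC_i}$ values. Base station $i$ sends
$X_i^n\in\mathbb R^n$, a function of $J_i$ with $E\|X_i^n\|^2\le n$. In each
channel use,
\begin{equation}
Y=GX+Z,\qquad G\in\mathbb R^{K\times N},
\end{equation}
where $Z\sim\mathcal N(0,I)$ is independent of the messages and across
time. Unequal powers are absorbed into $G$. User $k$ decodes $M_k$ from
$Y_k^n$. The capacity region $\mathcal C$ is the closure of the set of rate
tuples achievable with vanishing average error probability. We assume
$C_i>0$, since a base station with $C_i=0$ can be deleted.

Next we recall the DDF scheme for this network. Each base station has a
codebook of $e^{nC_i}$ sequences, and each user has a codebook that is
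partitioned into bins, one per message. The processor looks for a jointly
typical tuple consisting of one codeword for each base station and one
codeword from the selected bin of each user. It sends the index of the
former to each base station, and each user decodes its own codeword. Let
\[
\Gamma(X_S,U_T)=\sum_{i\in S}h(X_i)+\sum_{k\in T}h(U_k)-h(X_S,U_T).
\]

\begin{thm}[\cite{LKK,WWZ}]\label{thm:ddf}
Let $(X,U_1,\ldots,U_K)$ be a nondegenerate Gaussian vector, independent of
$Z$, with $EX_i^2\le1$. A rate tuple $R$ lies in $\mathcal C$ if
\begin{equation}
R(T)<C(S)+\sum_{k\in T}I(U_k;Y_k)-\Gamma(X_S,U_T)
\end{equation}
for all $S\subseteq[N]$ and $T\subseteq[K]$ that are not both empty.
\end{thm}

\begin{rem}
The conditions are those of the multivariate covering lemma
\cite[Lemma 8.2]{EK}, with a bin rate just below $I(U_k;Y_k)-R_k$ for user
$k$.
\end{rem}

\begin{proof}
See \cite{LKK}, and \cite{WWZ} for the specialization to C-RAN.
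\end{proof}

We now define the region used in our approximation. Let $\mathcal S$ be the
compact convex set of $N\times N$ covariance matrices $\Sigma$ with unit
diagonal and $\Sigma\succeq\frac12I$. For $X\sim\mathcal N(0,\Sigma)$, put
\begin{equation}\label{eq:F}
F_\Sigma(S,T)=C(S)+\tfrac12\log\det\cov(X_S,Y_T),
\end{equation}
where an empty determinant equals $1$. The covariance matrix in
(\ref{eq:F}) is affine in $\Sigma$, so $F_\Sigma(S,T)$ is continuous and
concave on $\mathcal S$. It equals $h(X_S,Y_T)$ up to modular terms, so it
is submodular in the pair $(S,T)$, viewed as a subset of the $N+K$
terminals. We denote by $\mathcal R(\delta)$ the set of
$R\in\mathbb R_+^K$ for which some $\Sigma\in\mathcal S$ satisfies
\begin{equation}\label{eq:region}
R(T)\le F_\Sigma(S,T)+\delta|T|\quad\forall S\subseteq[N],\ T\subseteq[K].
\end{equation}

\section{The Fronthaul Cost of Beamforming}

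Fix a code and a labeling of the base stations. We define the
\emph{redundancy} of description $i$, and its truncated version, by
\begin{equation}\label{eq:w}
w_i=\tfrac1nI(J_i;J_{i+1},\ldots,J_N),\qquad\omega_i=\min\{w_i,1\}.
\end{equation}
For $S=\{m+1,\ldots,N\}$ with $0\le m\le N$, the chain rule gives
$H(J_S)\le n(C(S)-w(S))$. By Fano's inequality, for every $T$,
\begin{equation}\label{eq:fano}
R(T)-\epsilon\le C(S)-w(S)+\tfrac1nI(J_{[N]};Y_T^n|J_S),
\end{equation}
where $\epsilon\to0$ along any sequence of codes with $n\to\infty$ and
vanishing error probability. The following theorem bounds the last term by
means of the redundancies outside $S$.

\begin{thm}\label{thm:conv}
Let $S=\{m+1,\ldots,N\}$ and $|T|=d\ge1$. Let $g_i\in\mathbb R^d$ be column
$i$ of $G$, restricted to the rows in $T$. Suppose that a symmetric matrix
$\Lambda$ satisfies
\begin{align}
\Lambda&\succeq I+\sum_{i\le m}g_ig_i^{\top},\label{eq:L1}\\
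f^{\top}\Lambda f&\ge\Bigl(\sum_{i\le m}\sqrt{\omega_i}\,|f^{\top}g_i|\Bigr)^2
\quad\forall f\in\mathbb R^d.\label{eq:L2}
\end{align}
Then
\begin{equation}\label{eq:conv}
\tfrac1nI(J_{[N]};Y_T^n|J_S)\le\tfrac12\log\det\Lambda+\tfrac d2\log(4+2\pi)+2.
\end{equation}
\end{thm}

\begin{rem}
The matrix $\Lambda$ need not dominate the covariance of the received
signal. Base stations that share a message of negligible rate can add up
coherently at full power. The theorem says that such a signal contributes
little entropy.
\end{rem}

\begin{proof}
The idea is as follows. A suitably reweighted random subset of the base
stations approximates the received signal. Two disjoint subsets therefore
give two descriptions of it. If the subsets are sparse, these descriptions
have little mutual information, and a signal that is well approximated from
each of two nearly independent descriptions has small entropy. We now make
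this precise.

Let $h_i=\Lambda^{-1/2}g_i$, $M=\sqrt{\pi d/2}$ and $\kappa=1+\pi/2$. We
claim that
\begin{equation}\label{eq:sums}
\sum_{i\le m}\|h_i\|^2\le d,\qquad\sum_{i\le m}\sqrt{\omega_i}\,\|h_i\|\le M.
\end{equation}
The first bound follows from (\ref{eq:L1}) by taking a trace. For the
second, put $f=\Lambda^{-1/2}\zeta$ in (\ref{eq:L2}), where
$\zeta\sim\mathcal N(0,I)$. This gives
$\sum_i\sqrt{\omega_i}|\zeta^{\top}h_i|\le\|\zeta\|$. Now take expectations,
using $E|\zeta^{\top}h_i|=\sqrt{2/\pi}\,\|h_i\|$ and $E\|\zeta\|\le\sqrt d$.

View each $X_i^n$ as a row vector, and define the $d\times n$ matrices
\[
V=\sum_{i\le m}h_iX_i^n,\qquad Y'=V+Z',
\]
where $Z'$ has iid $\mathcal N(0,\kappa)$ entries and is independent of the
descriptions. Apart from a function of $J_S$, the matrix
$\Lambda^{-1/2}Y_T^n$ equals $V$ plus Gaussian noise whose columns have
covariance $\Lambda^{-1}\preceq\kappa I$. Adding independent noise cannot
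decrease entropy. Hence
\begin{equation}\label{eq:white}
h(Y_T^n|J_S)\le\tfrac n2\log\det\Lambda+h(Y'|J_S).
\end{equation}

We next choose the two subsets. Discard the indices with $h_i=0$. Call a
remaining index $i\le m$ \emph{light} if $w_i\le1$, and \emph{heavy}
otherwise. Let $\mu_L$ and $\mu_H$ be the sums of $\sqrt{\omega_i}\|h_i\|$
over the light and the heavy indices, so that $\mu_L+\mu_H\le M$. For light
$i$, set
\[
s_i=\min\Bigl\{\frac12,\ \frac{\|h_i\|}{M\sqrt{w_i}}\Bigr\},
\]
with $s_i=\frac12$ if $w_i=0$. Independently for each light $i$, and
independently of everything else, put $i$ in $A$ with probability $s_i$, in
$A'$ with probability $s_i$, and in neither set otherwise. We write
$\mathbb E$ for the average over this choice.

The matrix $V_A=\sum_{i\in A}h_iX_i^n/s_i$ is a function of $J_A$. In
$V-V_A$, a heavy index has coefficient $1$. The coefficients of the light
indices are independent, with mean $0$ and variance
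$1/s_i-1\le1+M\sqrt{w_i}/\|h_i\|$. By the power constraints and
(\ref{eq:sums}), the error in Frobenius norm satisfies
\begin{align*}
\tfrac1n\mathbb E\,E\|V-V_A\|^2
&\le\mu_H^2+\sum_{i\text{ light}}\|h_i\|^2\Bigl(\frac1{s_i}-1\Bigr)\\
&\le M\mu_H+d+M\mu_L\le\kappa d.
\end{align*}
The Gaussian maximum entropy bound and Jensen's inequality now give
\begin{equation}\label{eq:side}
\mathbb E\,h(Y'|J_A,J_S)\le\tfrac{nd}2\log(2\pi e\cdot2\kappa),
\end{equation}
and the same bound holds for $A'$.

Next we bound the dependence between the two subsets. Expanding
$H(J_{A\cup A'}|J_S)$ by the chain rule in decreasing order of the indices,
we get
\begin{align*}
I(J_A;J_{A'}|J_S)
&\le\sum_{i\in A\cup A'}\bigl[H(J_i)-H(J_i|J_{i+1},\ldots,J_N)\bigr]\\
&=n\,w(A\cup A').
\end{align*}
It follows that
\begin{equation}\label{eq:dep}
\mathbb E\,I(J_A;J_{A'}|J_S)\le2n\sum_{i\text{ light}}s_iw_i
\le\frac{2n\mu_L}{M}\le2n.
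\end{equation}

The last step is Ozarow's. For fixed $A$ and $A'$,
\begin{align*}
I(J_A;Y'|J_S)&\le I(J_A;J_{A'}|J_S)+I(J_A;Y'|J_{A'},J_S)\\
&\le I(J_A;J_{A'}|J_S)+h(Y'|J_{A'},J_S)-h(Z').
\end{align*}
Add $h(Y'|J_A,J_S)$ to both sides, average, and apply (\ref{eq:side}) and
(\ref{eq:dep}). The result is
\[
h(Y'|J_S)\le2n+\tfrac{nd}2\log(2\pi e\cdot4\kappa).
\]
Substituting this in (\ref{eq:white}) and subtracting
$h(Z_T^n)=\frac{nd}2\log(2\pi e)$ gives (\ref{eq:conv}), because
$4\kappa=4+2\pi$.
\end{proof}

\section{Common Variables for a Chain of Cuts}

To match Theorem~\ref{thm:conv}, Gaussian inputs must deliver the coherent
power on the right of (\ref{eq:L2}). They must do so in every direction $f$
and for every $m$ at once, and after conditioning on $X_{m+1},\ldots,X_N$.
A common variable shared only within $[m]$ is unaffected by this
conditioning. Using new common variables for each $m$, however, would
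divide the power of a base station into as many as $N$ parts. In this
section we select the subsets with a loss that depends only on $d$.

Let $v_1,\ldots,v_N$ be linear functionals on a real vector space
$\mathcal E$ of dimension $d$. For $I\subseteq[N]$, define the seminorm
\[
p_I(f)=\sum_{i\in I}|v_i(f)|.
\]
A \emph{family} is a finite list $\mathcal F$ of vectors $c\in\mathbb R^N$.
Each $c$ stands for one common variable, which is shared by the subset
$\supp c$ and has amplitude $c_i$ at base station $i$. The \emph{weight} of
$\mathcal F$ is $\max_i(\sum_{c\in\mathcal F}c_i^2)^{1/2}$. We associate
with $\mathcal F$ the seminorms $q_m$ given by
\[
q_m(f)^2=\sum_{c\in\mathcal F:\ \supp c\subseteq[m]}
\Bigl(\sum_ic_iv_i(f)\Bigr)^2 .
\]

\begin{thm}\label{thm:share}
There is a family of weight at most $4d^2$ such that
$q_m(f)\ge p_{[m]}(f)$ for all $m\in[N]$ and $f\in\mathcal E$.
\end{thm}

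\begin{rem}
The bound on the weight involves neither $N$ nor the relative sizes of the
$v_i$. This is what makes the final gap uniform.
\end{rem}

\begin{proof}
Informally, we introduce new common variables whenever $p_{[m]}$ has doubled
in every direction. Between two such moments some direction grows slowly,
and we remove it and use induction on the dimension. For the formal
argument we need three facts.

(a) If a family of weight at most $B$ is supported in $I$, then
$q_m\le Bp_I$, by Minkowski's inequality. Joining families cannot decrease
$q_m$. If their supports are disjoint, the weight of the union is the
largest of their weights.

(b) Let two families have weights at most $B',B''>0$ and seminorms
$q_m',q_m''$. Then some family of weight at most $B'+B''$ has
$q_m\ge q_m'+q_m''$ for all $m$. Indeed, scale the two families by
$\sqrt{(B'+B'')/B'}$ and $\sqrt{(B'+B'')/B''}$ and join them. The squared
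weight is at most $(B'+B'')^2$, and by the Cauchy--Schwarz inequality
\[
q_m^2=(B'+B'')\Bigl(\frac{q_m'^2}{B'}+\frac{q_m''^2}{B''}\Bigr)
\ge(q_m'+q_m'')^2 .
\]

(c) Every set $I$ has a \emph{block family}: a family supported in $I$, of
weight at most $\sqrt d$, with $q_m\ge p_I$ whenever $I\subseteq[m]$. This
is the argument of \cite{KW}. We may assume that some $v_i$, $i\in I$, is
nonzero. For $\sigma\in\{\pm1\}^I$, let $z_\sigma=\sum_{i\in I}\sigma_iv_i$,
written in coordinates on the span of these $v_i$. Choose a probability
distribution $\nu$ that maximizes the determinant of
$D=\sum_\sigma\nu(\sigma)z_\sigma z_\sigma^{\top}$. Then $D$ is nonsingular.
The derivative of $\log\det((1-\tau)D+\tau z_\sigma z_\sigma^{\top})$ at
$\tau=0$ is not positive, so $z_\sigma^{\top}D^{-1}z_\sigma\le d$ for all
$\sigma$. Therefore
\[
p_I(f)^2=\max_\sigma z_\sigma(f)^2\le d\sum_\sigma\nu(\sigma)z_\sigma(f)^2 ,
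\]
and the vectors $\sqrt{d\,\nu(\sigma)}\,\sigma$ form a block family.

We now argue by induction on $d$. For $d=0$ the empty family suffices. Let
$d\ge1$, and put
\[
B=4(d-1)^2,\quad\theta=\frac1{B+1},\quad L=\lceil\log_2(B+1)\rceil .
\]
We construct three families.

\emph{First family.} Let $n_0=0$. Let $n_j$ be the least $m>n_{j-1}$ such
that $p_{[m]}\ge2p_{[n_{j-1}]}$ on all of $\mathcal E$, for as long as such
an $m\le N$ exists. The intervals $(n_{j-1},n_j]$ are disjoint, and
\[
p_{(n_{j-1},n_j]}=p_{[n_j]}-p_{[n_{j-1}]}\ge\tfrac12p_{[n_j]} .
\]
Join the block families of these intervals and scale by $4$. The result has
weight at most $4\sqrt d$, and
\begin{equation}\label{eq:q1}
q^{(1)}_m\ge2p_{[a]},
\end{equation}
where $a$ is the largest $n_j$ not exceeding $m$. This settles the case
$m=a$.

The remaining indices form intervals $I=(a,b]$, where $a=n_j$ and
$b=n_{j+1}-1$, or $b=N$ if $n_{j+1}$ does not exist. Consider a nonempty
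interval of this kind. By the definition of $n_{j+1}$, some $f_0$ has
$p_{[b]}(f_0)<2p_{[a]}(f_0)$. After scaling $f_0$,
\[
p_{[a]}(f_0)=1,\qquad p_I(f_0)<1 .
\]
By the Hahn--Banach theorem, there is a linear functional $t$ on
$\mathcal E$ with $t(f_0)=1$ and $|t|\le p_{[a]}$.

Cut $I$ into consecutive pieces, ending a piece $P$ as soon as
$p_P(f_0)\ge\theta$. Call such a piece \emph{complete}. There are fewer than
$1/\theta\le2^L$ complete pieces, and possibly a final incomplete one. A
\emph{stub} is either a complete piece without its last index, or the
incomplete piece. Every stub $P$ has $p_P(f_0)<\theta$.

\emph{Second family.} Number the complete pieces of each interval $I$
consecutively from $1$. For $0\le\ell<L$, a group of level $\ell$ is the
union of the complete pieces numbered $r2^\ell+1,\ldots,(r+1)2^\ell$, for an
integer $r\ge0$ such that all of them exist. The groups of one level, taken
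over all the intervals, are disjoint. Their block families therefore join
into a family of weight at most $\sqrt d$. Combine the $L$ levels by (b), to
get weight at most $L\sqrt d$. For $m\in I$, let $Q$ be the union of the
complete pieces of $I$ that lie in $[m]$. The binary expansion of their
number splits $Q$ into groups, at most one from each level. Hence
\begin{equation}\label{eq:q2}
q^{(2)}_m\ge p_Q .
\end{equation}

\emph{Third family.} On each stub, apply the induction hypothesis to the
$v_i$ restricted to $\ker t$, which has dimension $d-1$. The stubs are
disjoint, so the joined family has weight at most $B$. For $m\in I$, the set
$P=(a,m]\setminus Q$ is either empty or an initial segment of a stub. In
the latter case let $q_m'$ be the seminorm, on all of $\mathcal E$, of the
family of that stub. By (a), $q_m'(f_0)\le B\theta$. Write $f=t(f)f_0+f'$
with $f'\in\ker t$. Then
\begin{align}
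p_P(f)&\le p_P(f')+\theta|t(f)|\le q_m'(f')+\theta|t(f)|\nonumber\\
&\le q_m'(f)+(B+1)\theta|t(f)|\nonumber\\
&\le q^{(3)}_m(f)+p_{[a]}(f).\label{eq:q3}
\end{align}

From (\ref{eq:q1}), (\ref{eq:q2}) and (\ref{eq:q3}),
\[
p_{[m]}=p_{[a]}+p_Q+p_P\le q^{(1)}_m+q^{(2)}_m+q^{(3)}_m .
\]
Combine the three families by (b), omitting any that is empty. We obtain
$q_m\ge p_{[m]}$ for all $m$, with weight at most $B+(4+L)\sqrt d$.

It remains to check that $(4+L)\sqrt d\le4d^2-B=8d-4$. For $d=1$ and $d=2$
this reads $4\le4$ and $7\sqrt2\le12$. For $d\ge3$ we have
$L\le3+2\log_2d$, and the function $8\sqrt d-4/\sqrt d-7-2\log_2d$ is
positive at $d=3$ and increasing thereafter.
\end{proof}

\section{The Capacity Region for Any Number of Base Stations}

We are now ready for the main result. Define
\begin{align*}
\delta_K&=2+\tfrac12\log\bigl(32(4+2\pi)K^5\bigr),\\
\Delta_K&=\delta_K+\tfrac12\log2 .
\end{align*}

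\begin{thm}\label{thm:main}
For all $K$, $N$, $G$ and $C_1,\ldots,C_N$:

(i) $\mathcal C\subseteq\mathcal R(\delta_K)$.

(ii) If $R\in\mathcal R(\delta_K)$, then the tuple with entries
$\max\{R_k-\Delta_K,0\}$ lies in $\mathcal C$.
\end{thm}

\begin{rem}
In bits, $\Delta_K<7.6+2.5\log_2K$. For $K=1$, the theorem gives the
capacity of every Gaussian multiple access diamond channel to within $7.6$
bits.
\end{rem}

\begin{rem}
The common variables in the proof serve to construct $\Sigma$. Unlike the
common codewords of \cite{VAR}, they are not sent as separate messages. The
base stations pay for them in the covering step of Theorem~\ref{thm:ddf}.
\end{rem}

\begin{proof}
We begin with (i), and first explain the plan. Given a code, we build
Gaussian inputs in which each base station spends no more redundancy than
it does in the code. The redundancies depend on an ordering, so these
inputs imitate the code only along one chain of cuts. Submodularity shows
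that this is enough.

Fix a code of rates $R$ satisfying (\ref{eq:fano}), and let
\[
\Phi_\Sigma(S,T)=F_\Sigma(S,T)+\delta_K|T|-R(T).
\]
We will show that some $\Sigma\in\mathcal S$ has
$\Phi_\Sigma(S,T)\ge-\epsilon$ for all $(S,T)$. Since $\mathcal S$ is compact
and $F_\Sigma$ is continuous, (i) then follows by letting $\epsilon\to0$.

Let $\lambda$ range over the probability distributions on pairs $(S,T)$.
Since $\Phi_\Sigma$ is concave in $\Sigma$, the minimax theorem gives
\[
\max_{\Sigma\in\mathcal S}\min_{S,T}\Phi_\Sigma(S,T)
=\min_\lambda\max_{\Sigma\in\mathcal S}E_\lambda\Phi_\Sigma .
\]
For a given $\lambda$, let $x_u$ be the probability that terminal $u$
belongs to the random pair. Let $\lambda'$ be the law of $\{u:x_u>\tau\}$,
with $\tau$ uniform on $[0,1]$. Among all distributions with these
marginals, $\lambda'$ minimizes the mean of every submodular function
\cite{Lovasz}. Thus $E_\lambda\Phi_\Sigma\ge E_{\lambda'}\Phi_\Sigma$ for all
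$\Sigma$. Moreover, $\lambda'$ is supported on the initial segments of an
ordering of the terminals. It therefore suffices to find, for each
ordering, one $\Sigma$ with $\Phi_\Sigma\ge-\epsilon$ on its initial
segments.

Fix an ordering. Relabel the base stations so that they appear as
$N,N-1,\ldots,1$, and the users so that they appear as $1,\ldots,K$. Every
initial segment then has the form
\[
S=\{m+1,\ldots,N\},\qquad T=[d].
\]
Define $w_i$ and $\omega_i$ by (\ref{eq:w}) in this labeling. For each
$d\in[K]$, let $g_{i,d}$ consist of the first $d$ entries of column $i$ of
$G$. Apply Theorem~\ref{thm:share} to the functionals
$v_i(f)=\sqrt{\omega_i}\,f^{\top}g_{i,d}$ on $\mathbb R^d$, and call the
resulting family $\mathcal F_d$. With $\gamma^2=1/(32K^5)$, set
\begin{equation}\label{eq:inputs}
X_i=\gamma\sqrt{\omega_i}\sum_{d=1}^K\sum_{c\in\mathcal F_d}c_i\,\xi_{d,c}
+\sqrt{1-\rho_i}\,\eta_i .
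\end{equation}
Here the common variables $\xi_{d,c}$ and the private variables $\eta_i$ are
iid $\mathcal N(0,1)$, and $\rho_i$ is the variance of the first term. By
the bound on the weights,
\[
\rho_i\le\gamma^2\omega_i\cdot K\cdot16K^4=\omega_i/2\le\tfrac12 .
\]
The covariance $\Sigma$ of (\ref{eq:inputs}) has unit diagonal and dominates
the diagonal matrix with entries $1-\rho_i$. Hence $\Sigma\in\mathcal S$, and
\begin{equation}\label{eq:pay}
\tfrac12\log\det\cov(X_S)\ge\tfrac12\sum_{i\in S}\log(1-\rho_i)\ge-w(S).
\end{equation}
If $T$ is empty, this gives
$\Phi_\Sigma(S,T)\ge C(S)-w(S)\ge H(J_S)/n\ge0$.

Now let $T=[d]$ with $d\ge1$, and write $g_i=g_{i,d}$. For
$c\in\mathcal F_d$, put $z_c=\sum_ic_i\sqrt{\omega_i}\,g_i$, and define
\[
\Lambda=I+\sum_{i\le m}g_ig_i^{\top}
+\sum_{c\in\mathcal F_d:\ \supp c\subseteq[m]}z_cz_c^{\top}.
\]
This matrix satisfies (\ref{eq:L1}). It also satisfies (\ref{eq:L2}),
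because $f^{\top}\Lambda f\ge q_m(f)^2\ge p_{[m]}(f)^2$.

The vector $X_S$ does not involve $Z_T$, the $\eta_i$ with $i\le m$, or the
$\xi_{d,c}$ with $\supp c\subseteq[m]$. Conditioning on all the other
variables, rather than on $X_S$ alone, can only reduce the conditional
covariance of $Y_T$. Therefore
\begin{align*}
\cov(Y_T|X_S)&\succeq I+\sum_{i\le m}(1-\rho_i)g_ig_i^{\top}\\
&\quad+\gamma^2\sum_{c\in\mathcal F_d:\ \supp c\subseteq[m]}z_cz_c^{\top}
\ \succeq\ \gamma^2\Lambda .
\end{align*}
We have $\det\cov(X_S,Y_T)=\det\cov(X_S)\det\cov(Y_T|X_S)$. Using
(\ref{eq:pay}), Theorem~\ref{thm:conv} and (\ref{eq:fano}) in turn,
\begin{align*}
F_\Sigma(S,T)&\ge C(S)-w(S)+\tfrac12\log\det\Lambda-\tfrac d2\log(32K^5)\\
&\ge C(S)-w(S)+\tfrac1nI(J_{[N]};Y_T^n|J_S)-d\,\delta_K\\
&\ge R(T)-\epsilon-d\,\delta_K ,
\end{align*}
where the mutual information refers to the given code. This proves (i).

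We turn to (ii). Let $\Sigma$ satisfy (\ref{eq:region}) with
$\delta=\delta_K$. We serve only the users with $R_k>\Delta_K$, at rates
$R_k'=R_k-\Delta_K-\beta$ for a small $\beta>0$. Let
$\Sigma'=(1-\tau)\Sigma+\tau I$. If $\tau>0$ is small enough, then
\begin{equation}\label{eq:strict}
R'(T)<F_{\Sigma'}(S,T)-\tfrac{|T|}2\log2
\end{equation}
for every $S$ and every set $T$ of served users, not both empty. For
nonempty $T$ this follows from (\ref{eq:region}) by continuity. For empty
$T$, concavity gives $F_{\Sigma'}(S,T)\ge\tau C(S)>0$.

Apply Theorem~\ref{thm:ddf} to the served users with
$X\sim\mathcal N(0,\Sigma')$ and, as in \cite{LKK}, $U=GX+\tilde Z$, where
$\tilde Z$ is an independent copy of $Z$. Then $h(X_S,U_T)=h(X_S,Y_T)$ and
$h(U_k|Y_k)\le h(\tilde Z_k-Z_k)=\frac12\log(4\pi e)$. The bound of
Theorem~\ref{thm:ddf} equals
\[
C(S)+h(X_S,U_T)-\sum_{i\in S}h(X_i)-\sum_{k\in T}h(U_k|Y_k),
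\]
which is thus at least the right side of (\ref{eq:strict}). Letting
$\beta\to0$ completes the proof.
\end{proof}

\textbf{Discussion:} The region $\mathcal R(\delta_K)$ is convex and
single-letter. Theorem~\ref{thm:main} shows that no code, whether it uses
lattices, non-Gaussian inputs or dependence across letters, improves on
Gaussian DDF by more than $\Delta_K$ per user, however many base stations
there are. The inputs do have to be correlated, as the next example shows.

\begin{example}
Let $K=1$, $G=(1,\ldots,1)$ and $C_i=\frac12\log(1+N^2)$. Every base station
can be given the whole message, and the capacity is $\frac12\log(1+N^2)$.
With independent inputs, Theorem~\ref{thm:ddf} gives at most
$\frac12\log(1+N)$.
\end{example}

\section{The Gap to the Cut-Set Bound}

The approximations in \cite{LKK,GHK} are measured against the cut-set
bound. For $K=1$ this bound is
\[
\overline C=\sup\,\min_{S\subseteq[N]}\bigl[C(S)+I(X;Y|X_S)\bigr],
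\]
where the supremum is over the input distributions with $EX_i^2\le1$. We
show that no coding scheme comes within a constant of it.

\begin{thm}\label{thm:cut}
Let $K=1$, $N\ge2$ and $C_i=1$, and let every entry of $G$ equal $g=e^N/N$.
Then:

(i) $\overline C\ge N-\frac12$.

(ii) The capacity is at most
\[
N-\tfrac12\log N+\tfrac12\log(2+\log N)+3.2 .
\]
\end{thm}

\begin{rem}
Together with \cite{GHK}, this shows that for $K=1$ the largest possible gap
between the cut-set bound and the capacity is $(\frac12+o(1))\log N$.
\end{rem}

\begin{proof}
For (i), take $X_i=(\xi+\eta_i)/\sqrt2$, with $\xi$ and the $\eta_i$ iid
$\mathcal N(0,1)$. The cut $S=[N]$ has value $N$. If $|S|=s<N$, then $\xi$
has conditional variance $1/(1+s)$ given $X_S$. Since $(N-s)(1+s)\ge N$, the
value of the cut is at least
\begin{align*}
s+\tfrac12\log\frac{g^2(N-s)^2}{2(1+s)}
&\ge N+s-\tfrac32\log(1+s)-\tfrac12\log2\\
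&\ge N-\tfrac12 .
\end{align*}

For (ii), fix a code and let $W=w([N])$. If $W\ge\log N$, then
(\ref{eq:fano}) with $S=[N]$ gives $R_1-\epsilon\le N-\log N$. Otherwise,
apply Theorem~\ref{thm:conv} with $S$ empty and
\[
\Lambda=1+Ng^2(1+W)\le(2+\log N)\,e^{2N}/N .
\]
Condition (\ref{eq:L1}) is clear, and (\ref{eq:L2}) holds because
$(\sum_i\sqrt{\omega_i})^2\le NW$. Since $\frac12\log(4+2\pi)+2<3.2$, the
claim follows from (\ref{eq:fano}) and (\ref{eq:conv}).
\end{proof}

\section{Conclusion}

We determined the capacity region of the real Gaussian C-RAN downlink with
single-antenna terminals to within $7.6+2.5\log_2K$ bits per user,
uniformly in the number of base stations. Neither independent inputs nor
the cut-set bound can give such an approximation. It rests on common
variables shared by subsets of the base stations, and on a converse that
charges for the redundancy which beamforming requires. We have not
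optimized the constants, and we do not know whether the term in $\log K$
can be removed. The exact capacity remains open, as it does for the uplink
counterpart of the diamond channel \cite{GLL}.

\end{document}
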